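\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\vS}{\vec S}
\newcommand{\vU}{\vec U}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\smallsetminus}

\title{Short proofs of the tangle theorems\\
for structurally submodular separation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short and self-contained proofs of the tree-of-tangles theorem and the
tangle-tree duality theorem of Diestel, Erde and Wei\ss{}auer for structurally
submodular separation systems.

The first theorem comes from a single operation, that of cutting a nested set
along one further separation. The second comes from closing sets of separations
under a forcing rule. It needs neither the duality theorem of Diestel and Oum
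nor any pruning or shifting of trees.
\end{abstract}

\section{Introduction}

This paper returns to the last step of a programme that has carried tangles from
graphs to abstract separation systems. A tangle locates a highly connected
region by choosing, for each of a given set of separations, the side on which
that region lies. Robertson and Seymour~\cite{GMX} proved two basic theorems
about the tangles of a graph. The \emph{tree-of-tangles} theorem says that a
nested set of separations suffices to tell them all apart. The
\emph{tangle-tree duality} theorem says that when there is no tangle, there is a
tree that certifies this.

Both theorems were later extended to abstract separation
systems~\cite{ASS,DHL,DO}, at first with the help of a submodular order
function. Diestel, Erde and Wei\ss{}auer~\cite{DEW} then showed that one
structural consequence of such a function is enough: that of the supremum and
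the infimum of any two separations, at least one belongs to the system. They
call such systems \emph{submodular}, and their two main results are the
following.

\begin{theorem}\label{ToT}
The abstract tangles of a submodular separation system~$\vS$ can all be
distinguished by one tree set contained in~$\vS$.
\end{theorem}

\begin{theorem}\label{TTD}
If $\vS$ is a submodular separation system in a distributive universe and has no
degenerate elements, then precisely one of the following exists:
\begin{enumerate}[\rm (i)]\itemsep=0pt
\item an abstract tangle of~$S$;
\item an $S$-tree over~$\T^*$.
\end{enumerate}
\end{theorem}

\noindent
(The terms are explained in Section~\ref{sec:defs}.) Our aim is to give simpler
proofs of both theorems, and of their more general forms in
\cite[Theorems 3, 4 and~6]{DEW}. These proofs use nothing beyond the
definitions.

The original proof of Theorem~\ref{ToT} exchanges one separation at a time, and
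must first assign to each separation a unique pair of tangles that depends on
it. The shortest proof we know of is due to Elbracht, Kneip and
Teegen~\cite{EKT}. It has three parts: a lemma on the nestedness of corners, a
`splinter lemma' whose proof appeals twice to its induction hypothesis, and a
verification that tangles satisfy the premise of the splinter lemma. A longer
argument gives a canonical tree set~\cite{EK}.

Our proof consists of one improvement step. If a nested set~$N$ fails to
distinguish two tangles, we take a separation~$s$ that does, and cut every
$t\in N$ into its two parts $t\wedge s$ and $t\wedge s^*$. Since we keep both
parts, we never have to decide which tangles~$t$ was needed for. We choose $s$
nested with as much of~$N$ as possible, as in~\cite{Carmesin,DEW}. The idea of
doubling a tree along a separation comes from the theory of lean
tree-decompositions~\cite{BD,Thomas}.

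Theorem~\ref{TTD} is proved in~\cite{DEW} by reduction to the general duality
theorem of Diestel and Oum~\cite{DO}, whose proof prunes two trees to a normal
form, shifts them onto a common separation, and glues them together. That
theorem has since been re-proved (see~\cite{EKT2,Kneip}), but to apply it one
still has to show that submodular systems are `separable'. The recent approach
to duality of von Bergen and Diestel~\cite{vBD} starts from a different premise,
which involves an order function.

We argue with sets of separations instead of trees. Trees occur in just one
lemma, which supplies a first set to work with, and they are only glued there.
We then show that a maximal set with three simple properties is a tangle. A
direct five-line argument takes the place of separability.

Several ingredients of this second proof have predecessors. The forcing rule is
in the spirit of the loose tangles of Oum and Seymour~\cite{OS}. Playing an
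extremal set off against a minimal separation goes back to~\cite{GMX}, and is
done particularly neatly by Lyaudet, Mazoit and Thomass\'e~\cite{LMT}.
Lemmas~\ref{start} and~\ref{extend} amount to a form of the weak duality theorem
of~\cite{DO}, and Lemma~\ref{core} is what remains of the shifting lemma there.
The notion of pushing is from~\cite{DEW}, as are, in essence, the statements of
Lemmas~\ref{profile}, \ref{cosmall} and~\ref{uncross}.

\section{Abstract separation systems}\label{sec:defs}

Our terminology is that of~\cite{ASS,DEW}, except that we write oriented
separations without arrows.

A \emph{separation system} is a poset~$\vS$ with an order-reversing involution
$s\mapsto s^*$. Its elements are \emph{separations}, $s^*$~is the \emph{inverse}
of~$s$, and $S$ denotes the set of all pairs $\{s,s^*\}$. A separation system
that is a lattice is a \emph{universe}; it satisfies
$(s\vee t)^*=s^*\wedge t^*$. Throughout, $\vS$~is a subset of a universe~$\vU$
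that is closed under inverses, and suprema and infima are taken in~$\vU$. We
call $\vS$ \emph{submodular} if
\[
s\vee t\in\vS\quad\text{or}\quad s\wedge t\in\vS\qquad\text{for all }s,t\in\vS.
\]
As is customary, and implicit in~\cite{DEW}, we take $\vS$ to be finite. The
infinite case is settled in Section~\ref{sec:infinite}.

A separation $s$ is \emph{degenerate} if $s=s^*$, \emph{small} if $s\le s^*$,
and \emph{co-small} if $s^*\le s$. Anything above a co-small separation is
co-small. We call $s\in\vS$ \emph{trivial} if $s<t$ and $s<t^*$ for some
$t\in\vS$. Two separations are \emph{nested} if one of them is comparable with
the other or with its inverse, and a set is \emph{nested} if its elements are
pairwise nested. A \emph{tree set} is a nested separation system with no trivial
or degenerate elements. A \emph{star} is a set of non-degenerate separations in
which $s\le t^*$ for all distinct members $s,t$.

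An \emph{orientation} of~$S$ is a set $O\sub\vS$ with exactly one element from
each pair $\{s,s^*\}$. It is \emph{consistent} if it does not contain $r^*$
and~$s$ for any $r\le s$ with $r\notin\{s,s^*\}$. Consistent orientations
contain all trivial and all degenerate separations. A separation~$s$
\emph{distinguishes} two orientations if exactly one of them contains~$s$. A set
of separations \emph{distinguishes} a set of orientations if every two of these
are distinguished by one of its elements.

An orientation \emph{avoids} $\F\sub 2^{\vU}$ if none of its subsets lies
in~$\F$. If it is also consistent, it is an \emph{$\F$-tangle}. The
\emph{abstract tangles} are the $\T$-tangles for
\[
\T:=\big\{\{r,s,t\}\sub\vU : r\vee s\vee t\text{ is co-small}\big\},
\]
where $r,s,t$ need not be distinct. We write $\T^*$ for the set of stars
in~$\T$.

An \emph{$S$-tree} is a finite tree with a labelling~$\alpha$ of its oriented
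edges by elements of~$\vS$ such that $\alpha(w,v)=\alpha(v,w)^*$. For a node~$v$
let $\sigma_v$ be the set of labels of the edges directed into~$v$. The $S$-tree
is \emph{over}~$\F$ if $\sigma_v\in\F$ for all~$v$. In that case no
orientation~$O$ avoids~$\F$: if we direct every edge so that its label lies
in~$O$, there is a sink~$v$, and $\sigma_v\sub O$. The two alternatives in each
of our duality theorems therefore exclude each other, and we only have to show
that one of them holds.

Theorem~\ref{TTD} has a refinement in which some separations are prescribed. For
$Q\sub\vU$ put $\F_Q:=\{\{s^*\} : s\in Q,\ s\ne s^*\}$. An orientation avoids
$\F_Q$ if and only if it contains $Q\cap\vS$; it is then said to
\emph{extend}~$Q$.

\begin{theorem}\label{TTDQ}
Let $\vS$ be as in Theorem~\ref{TTD}, and let $Q$ be a down-closed subset of its
universe. Then precisely one of the following exists:
\begin{enumerate}[\rm (i)]\itemsep=0pt
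\item an abstract tangle of~$S$ that extends~$Q$;
\item an $S$-tree over~$\T^*\cup\F_Q$.
\end{enumerate}
\end{theorem}

\noindent
Theorem~\ref{TTD} is the case $Q=\emptyset$. There is also a version for more
general sets of stars. Its two extra terms are needed only in
Section~\ref{sec:general}, where we define them and prove it.

\begin{theorem}\label{TTDF}
Let $\vS$ be submodular, in any universe, and let $\F$ be a standard set of
stars that is closed under shifting. Then there is either an $\F$-tangle of~$S$
or an $S$-tree over~$\F$, but not both.
\end{theorem}

\section{The tree-of-tangles theorem}\label{sec:tot}

We prove Theorem~\ref{ToT} for a wider class of orientations. A \emph{profile}
is a consistent orientation of~$S$ that has no subset of the form
$\{s,t,(s\vee t)^*\}$.

\begin{theorem}\label{ToTP}
Every finite set~$\Pi$ of profiles of a submodular separation system~$\vS$ is
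distinguished by a tree set contained in~$\vS$.
\end{theorem}

Theorem~\ref{ToT} is a special case, by the following lemma.

\begin{lemma}\label{profile}
Abstract tangles are profiles.
\end{lemma}

\begin{proof}
For $r=s\vee t$, the supremum of $\{s,t,r^*\}$ is $r\vee r^*$. This is co-small,
since its inverse is $r^*\wedge r$.
\end{proof}

We shall use one fact about profiles besides their consistency.

\begin{lemma}\label{join}
Let $P,Q$ be profiles, $s\in P\sm Q$ and $t\in P$. If $s\vee t\in\vS$, then
$s\vee t\in P\sm Q$.
\end{lemma}

\begin{proof}
As $P$ is a profile, it contains $r:=s\vee t$. In particular $r\ne s^*$. If
$r=s$ we are done. If not, then $s\le r$ and $s^*\in Q$ give $r\notin Q$ by
consistency.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ToTP}]
Choose a finite nested set $N\sub\vS$ that distinguishes as many pairs
from~$\Pi$ as possible, and suppose that it fails to distinguish some $P\ne Q$.
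Inverting elements where necessary, we may assume that $N\sub P\cap Q$. As $N$
is nested and $P$ is consistent,
\begin{equation}\label{three}
\text{all $t,u\in N$ satisfy }\ t\le u\ \text{ or }\ u\le t\ \text{ or }\ u\le t^*.
\end{equation}
Choose $s\in P\sm Q$ so that $N_s:=\{t\in N : t\le s\text{ or }t\le s^*\}$ is as
large as possible. This choice is symmetric in $(P,s)$ and $(Q,s^*)$. We claim
that
\begin{equation}\label{parts}
t\wedge s\in\vS\ \text{ and }\ t\wedge s^*\in\vS\quad\text{for every }t\in N\sm N_s.
\end{equation}
Suppose that $t\wedge s\notin\vS$, say. By submodularity and Lemma~\ref{join},
$s':=s\vee t$ lies in $P\sm Q$. Consider any $u\in N_s$. If $u\le s$ or
$u\le t$, then $u\le s'$. Otherwise $u\le s^*$, so $t\not\le u$,
and~\eqref{three} gives $u\le s^*\wedge t^*=(s')^*$. Thus
$N_{s'}\supseteq N_s\cup\{t\}$, against the choice of~$s$. This
proves~\eqref{parts}.

Now cut $N$ along~$s$: let
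\[
N':=\{s\}\cup\big(\{\,t\wedge s,\ t\wedge s^* : t\in N\,\}\cap\vS\big).
\]
This set is nested. Indeed, everything below~$s$ is nested with everything
below~$s^*$, both are nested with~$s$, and the relations in~\eqref{three} pass
from $t,u$ to $t\wedge s,\,u\wedge s$ and to $t\wedge s^*,\,u\wedge s^*$.

Let $t\in N$ distinguish two profiles $R,R'$, with $t^*\in R\sm R'$. If
$t\in N_s$, then $t\in N'$. If not, assume by symmetry that $s^*\in R$. Then
$t\wedge s\in N'$ by~\eqref{parts}, and its inverse $t^*\vee s^*$ lies in
$R\sm R'$ by Lemma~\ref{join}. So $N'$ distinguishes every pair that $N$ does,
and also $P$ and~$Q$. This contradicts the choice of~$N$.

Hence $N$ distinguishes~$\Pi$. Those of its elements that distinguish some pair
are not degenerate, trivial, or inverse to a trivial separation. Together with
their inverses they form the required tree set.
\end{proof}

\section{Tangle-tree duality}\label{sec:ttd}

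We first prove duality for any set of stars with two properties, and then deduce
Theorem~\ref{TTDQ} by checking these for $\T^*\cup\F_Q$. Throughout this
section, $\vS$~is submodular.

Given $c,s\in\vS$, say that $c$ \emph{pushes}~$s$ if $c\le s$ and
$c\wedge x\in\vS$ for every $x\in\vS$ with $x\le s$. This relation is reflexive.
It is transitive, since $b\wedge x=b\wedge(c\wedge x)$ for $b\le c$. Moreover,
\begin{equation}\label{inherit}
\text{if $c$ pushes $s$ and $s\ge x\in\vS$, then $c\wedge x$ pushes $x$,}
\end{equation}
since $(c\wedge x)\wedge y=c\wedge y$ for $y\le x$. Let $\F\sub 2^{\vS}$ be a
set of stars such that
\begin{enumerate}[\rm (F1)]\itemsep=0pt
\item $\{s^*\}\in\F$ for every small $s\in\vS$;
\item if $s^*\in\sigma\in\F$ and $c$ pushes $s$, then
$\{c^*\}\cup\{\,c\wedge x : x\in\sigma\sm\{s^*\}\,\}\in\F$.
\end{enumerate}

\begin{proposition}\label{main}
If there is no $S$-tree over~$\F$, then some orientation of~$S$ is down-closed
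in~$\vS$ and avoids~$\F$.
\end{proposition}

An orientation that avoids~$\F$ and contains all but one element of a star
in~$\F$ must contain the inverse of the remaining element. So let us call
$D\sub\vS$ \emph{closed} if
\[
s^*\in\sigma\in\F\ \text{ and }\ \sigma\sm\{s^*\}\sub D
\quad\text{imply}\quad s\in D.
\]
A closed set is \emph{safe} if it does not contain both $s$ and~$s^*$ for
any~$s$. A safe set is \emph{stable} if it contains everything that pushes one
of its elements. We shall see that any maximal stable set is an orientation as
required.

\begin{lemma}\label{start}
If there is no $S$-tree over~$\F$, then there is a safe set.
\end{lemma}

\begin{proof}
A \emph{certificate} for $s$ is an $S$-tree with a leaf~$v$, its root, such that
$\sigma_v=\{s\}$ and $\sigma_w\in\F$ for all nodes $w\ne v$. Let $D$ be the set
of separations that have a certificate. Suppose that $s^*\in\sigma\in\F$ and
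$\sigma\sm\{s^*\}\sub D$. Take disjoint certificates for the elements of
$\sigma\sm\{s^*\}$, identify their roots with one new node~$w$, and attach a new
root~$v$ to~$w$, with $\alpha(w,v)=s$. Then $\sigma_w=\sigma$, so we have a
certificate for~$s$. Thus $D$ is closed. If both $s$ and $s^*$ had certificates,
we could delete the two roots and join their neighbours by an edge labelled
$s$ and~$s^*$ in its two directions, to obtain an $S$-tree over~$\F$.
\end{proof}

\begin{lemma}\label{extend}
If $D$ is safe and $r,r^*\in\vS\sm D$, then some safe set contains $D\cup\{r\}$.
\end{lemma}

\begin{proof}
Let $E:=\{\,t\in\vS : t\ge r,\ t^*\notin D\,\}$; this set contains~$r$. By~(F1),
closed sets contain all small separations, so $r$ is not small. Hence no
$t,u\in E$ satisfy $t\le u^*$, as this would give $r\le t\le u^*\le r^*$.
Therefore $E$ meets every star at most once, and $D\cup E$ contains no
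separation together with its inverse.

To see that $D\cup E$ is closed, let $s^*\in\sigma\in\F$ and
$\sigma\sm\{s^*\}\sub D\cup E$. If $\sigma\sm\{s^*\}\sub D$, then $s\in D$.
Otherwise exactly one element~$t$ of $\sigma\sm\{s^*\}$ lies outside~$D$, and
$t\in E$. As $D$ is closed and $t^*\notin D$, we have $\sigma\sm\{t\}\not\sub D$,
which means that $s^*\notin D$. Since $r\le t\le s$, it follows that $s\in E$.
\end{proof}

Safe sets can be made stable by discarding what violates stability.

\begin{lemma}\label{core}
If $D$ is safe, then
$D^\circ:=\{\,s\in\vS : \text{every $c$ that pushes $s$ lies in $D$}\,\}$ is
stable.
\end{lemma}

\begin{proof}
As pushing is reflexive and transitive, $D^\circ$ is a subset of~$D$ and
contains everything that pushes one of its elements. To see that it is closed,
let $s^*\in\sigma\in\F$ and $\sigma\sm\{s^*\}\sub D^\circ$, and let $c$
push~$s$. Every $x\in\sigma\sm\{s^*\}$ satisfies $x\le s$, so $c\wedge x\in D$
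by~\eqref{inherit}. By~(F2) these separations together with~$c^*$ form a star
in~$\F$. As $D$ is closed, $c\in D$. Hence $s\in D^\circ$.
\end{proof}

The next lemma is the only place where Proposition~\ref{main} needs
submodularity.

\begin{lemma}\label{consistent}
No stable set~$D$ contains $a^*$ and $b$ with $a\le b$.
\end{lemma}

\begin{proof}
Suppose otherwise, and given $b$ choose $a$ maximal. As $a\notin D$, it does not
push~$b$. So there is a minimal $x\in\vS$ with $x\le b$ and
$a\wedge x\notin\vS$. Then
\[
x\vee y\in\vS\quad\text{for every $y\in\vS$ with $y\ge a$.}
\]
For if not, then $x\wedge y\in\vS$. Since $a\wedge(x\wedge y)=a\wedge x$,
minimality gives $x\wedge y=x$, and so $x\vee y=y\in\vS$ after all.

Thus $a':=a\vee x$ lies in~$\vS$, and $a'\vee y=x\vee y\in\vS$ for all these~$y$.
Taking inverses, we see that $(a')^*$ pushes~$a^*$ and hence lies in~$D$. But
$x\not\le a$, because $a\wedge x\notin\vS$. So $a<a'\le b$, against the choice
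of~$a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
By Lemmas~\ref{start} and~\ref{core} there is a stable set; let $D$ be a maximal
one. Then
\begin{equation}\label{minimal}
r^*\in D\ \text{ for every minimal element $r$ of $\vS\sm D$.}
\end{equation}
Indeed, otherwise Lemma~\ref{extend} gives a safe set $D_1\supseteq D\cup\{r\}$.
Whatever pushes an element of $D\cup\{r\}$ lies in $D\cup\{r\}$, by the
stability of~$D$ and the minimality of~$r$. So the stable set $D_1^\circ$
contains $D\cup\{r\}$, a contradiction.

Suppose that $t,t^*\in\vS\sm D$. Choose minimal elements $r\le t$ and $q\le t^*$
of $\vS\sm D$. Then $r\le q^*$, and $r^*,q^*\in D$ by~\eqref{minimal}, contrary
to Lemma~\ref{consistent}. So $D$ is an orientation, and by the same lemma it is
down-closed. Being safe, it contains no non-empty star from~$\F$. Finally
$\emptyset\notin\F$, as otherwise a single node would be an $S$-tree over~$\F$.
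\end{proof}

We now turn to abstract tangles. For the rest of this section, $\vU$~is
distributive and $\vS$ has no degenerate elements.

\begin{lemma}\label{cosmall}
Let $v\in\vU$, and let $X\sub\vU$ be finite. If $\{v\}\cup X$ has a co-small
supremum, then so does $\{v\}\cup\{\,x\wedge v^* : x\in X\,\}$.
\end{lemma}

\begin{proof}
We may assume that $X\ne\emptyset$. Let $p$ be the first supremum and
$q:=v\vee v^*$. By distributivity, the second supremum is $p\wedge q$. Both $p$
and $q$ are co-small. Also $p^*\le v^*\le q$, and hence $q^*\le p$. So
$(p\wedge q)^*=p^*\vee q^*\le p\wedge q$.
\end{proof}

\begin{lemma}\label{uncross}
A down-closed orientation~$O$ that avoids $\T^*$ is an abstract tangle.
\end{lemma}

\begin{proof}
Clearly $O$ is consistent. If it does not avoid~$\T$, choose $(x,y,z)\in O^3$
with $x\vee y\vee z$ co-small, minimal in the coordinatewise order. As
$\{x,y,z\}$ is not a star, we may assume that $x\not\le y^*$, or equivalently,
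that $y\not\le x^*$. By submodularity, $\vS$~contains $x\wedge y^*$ or
$(x\vee y^*)^*=y\wedge x^*$; by symmetry, say it contains $x':=x\wedge y^*$.
Then $x'<x$, so $x'\in O$. By Lemma~\ref{cosmall},
$x'\vee y\vee(z\wedge y^*)$ is co-small. Hence so is $x'\vee y\vee z$, against
the choice of $(x,y,z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TTDQ}]
Let $\F$ consist of the subsets of~$\vS$ in $\T^*\cup\F_Q$. Then (F1) holds by
the definition of~$\T^*$. For~(F2), let $s^*\in\sigma\in\F$, let $c$ push~$s$,
and let $\sigma'\sub\vS$ be the set displayed in~(F2). If $\sigma\in\F_Q$, then
$c\le s\in Q$, so $\sigma'=\{c^*\}\in\F_Q$. Now let $\sigma\in\T^*$. Then
$\sigma'$ has at most three elements. It is a star, since $c\wedge x\le c$ and
$c\wedge x\le y^*\le(c\wedge y)^*$ for distinct $x,y\in\sigma\sm\{s^*\}$. As
$c^*\ge s^*$, the set $\{c^*\}\cup(\sigma\sm\{s^*\})$ has a co-small supremum,
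and by Lemma~\ref{cosmall} so does~$\sigma'$. Thus $\sigma'\in\T^*$.

If (ii) fails, Proposition~\ref{main} therefore gives a down-closed orientation
that avoids $\T^*\cup\F_Q$. It extends~$Q$, and by Lemma~\ref{uncross} it is an
abstract tangle.
\end{proof}

\section{Extensions}

\subsection{Other sets of stars}\label{sec:general}

A set $\F$ of stars is \emph{standard} if $\{s^*\}\in\F$ for every trivial
$s\in\vS$. For $r\le p$ in~$\vS$, we say that $p$ \emph{emulates}~$r$ if
$p\vee t\in\vS$ for all $t\in\vS\sm\{r^*\}$ with $t\ge r$. The set $\F$ is
\emph{closed under shifting} if
\[
\{x\vee p\}\cup\{\,y\wedge p^* : y\in\sigma\sm\{x\}\,\}\in\F
\]
whenever $p$ emulates a non-trivial and non-degenerate~$r$ with
$\{r^*\}\notin\F$, and $\sigma\sub\vS\sm\{r^*\}$ is a star in~$\F$ with
$r\le x\in\sigma$.

These conditions differ from (F1) and~(F2) by a few exceptional cases, which we
now account for.

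\begin{proof}[Proof of Theorem~\ref{TTDF}]
We may assume that $\F\sub 2^{\vS}$ and that there is no $S$-tree over~$\F$.
Lemmas~\ref{start} and~\ref{consistent} used neither (F1) nor~(F2), so they
still hold. As $\F$ is standard, closed sets contain all trivial separations.

Lemma~\ref{extend} holds for non-degenerate~$r$. To see this, delete $r^*$ from
the set~$E$ in its proof. If $t,u\in E$ and $t\le u^*$, then $r\le u$ and
$r\le u^*$. As $r\notin D$ is not trivial, $u=r$, and by symmetry $t=r$. So
again $E$ meets every star at most once, and $D\cup E$ contains no separation
together with its inverse. In the last step of the proof we now also need that
$s\ne r^*$. This holds because otherwise $s^*$ and $t$ would be distinct
elements of $\sigma\cap E$.

Lemma~\ref{core} holds too. Let $s^*\in\sigma\in\F$ and
$\sigma\sm\{s^*\}\sub D^\circ$. If $s\in\sigma$, then $s\in D^\circ$ as desired,
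so let $s\notin\sigma$. As $D$ is safe, $s\in D$ and $s^*\notin D$. Hence
$\{s\}\notin\F$, and $s^*$ is neither trivial nor degenerate. If $c$ pushes~$s$,
then $c^*$ emulates~$s^*$. Closure under shifting, with $r=x=s^*$ and $p=c^*$,
thus gives the one instance of~(F2) that the proof uses.

Now let $D$ be a maximal stable set, and let $Z$ be the set of degenerate
elements of~$\vS$. As before, \eqref{minimal} holds for all $r\notin Z$. Note
that $D\cap Z=\emptyset$, and that
\begin{equation}\label{deg}
d\in Z\text{ and }d<s\in\vS\quad\text{imply}\quad s^*\in D,
\end{equation}
since $s^*<d=d^*$ is trivial. If $t\notin Z$ and $t,t^*\notin D$, then
by~\eqref{deg} no element of~$Z$ lies below $t$ or~$t^*$, and we reach a
contradiction as in the proof of Proposition~\ref{main}. So $D\cup Z$ is an
orientation. It avoids~$\F$, because $D$ does and no star meets~$Z$.

Finally, suppose that $a<b$ and $a^*,b\in D\cup Z$. By Lemma~\ref{consistent},
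$a$ or~$b$ is degenerate. Replacing $(a,b)$ with $(b^*,a^*)$ if necessary, we
may assume that $a$ is. Then $b^*\in D$ by~\eqref{deg}, so $b\notin D\cup Z$, a
contradiction. Thus $D\cup Z$ is consistent, and hence an $\F$-tangle.
\end{proof}

\subsection{Infinite separation systems}\label{sec:infinite}

Theorems~\ref{TTD} and~\ref{TTDQ} remain true for infinite~$\vS$. Indeed, as
$\vU$ is distributive, a finite set of separations and their inverses generates
a finite universe, and this meets $\vS$ in a finite submodular system. If there
is no $S$-tree over $\T^*\cup\F_Q$, then each of these finite systems has an
abstract tangle extending~$Q$. The conditions on such a tangle involve at most
three separations at a time, so $S$ has one by compactness.

Our proof of Theorem~\ref{ToTP} used only that $\Pi$ is finite, not that $\vS$
is. Some such assumption is necessary. Let $\vS$ consist of all subsets
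of~$\mathbb N$, ordered by inclusion and with complementation as involution. For
each of the $2^{2^{\aleph_0}}$ ultrafilters on~$\mathbb N$, the sets outside it
form an abstract tangle. Given a tree set in~$\vS$, let $L$ be the family of its
members that do not contain~$0$. Any two sets in~$L$ are disjoint or comparable,
so an ultrafilter meets $L$ in a chain that is closed upwards in~$L$. Every
chain of subsets of~$\mathbb N$ has a countable coinitial subset, so there are
at most $2^{\aleph_0}$ such chains. The tree set therefore cannot distinguish
all these tangles.

\end{document}
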